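\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On curvature-adapted hypersurfaces]{On curvature-adapted hypersurfaces of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, locally on an open dense subset, the curvature-adapted hypersurfaces of the irreducible symmetric spaces of compact type. They come from Hermann actions, from Lagrangian submanifolds of Hermitian symmetric spaces, or from complex Legendrian submanifolds of twistor spaces. We also classify those of the quaternionic and Cayley hyperbolic spaces, where we find complete embedded examples with non-constant principal curvatures. This settles a problem left open by Berndt in 1991.
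\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a Riemannian symmetric space and $\Phi:M\to N$ a connected hypersurface with unit normal field $\xi$, shape operator $A$ and normal Jacobi operator $R_\xi=\bar R(\cdot,\xi)\xi$. This paper compares three conditions:
\begin{enumerate}
\item $M$ is \emph{curvature-adapted}: $AR_\xi=R_\xi A$.
\item $M$ is of \emph{Hermann type}: the Lie algebra of Killing fields of $N$ has an involution whose fixed elements are all tangent to $M$.
\item $M$ has \emph{constant angle}: the vectors $\xi(x)$ lie in one orbit of the isometry group of $N$.
\end{enumerate}

The first condition goes back to D'Atri, Gray, and Berndt and Vanhecke ([D], [G], [BV]). It always holds in real space forms. In $\CC P^n$ and $\CC H^n$ it defines the Hopf hypersurfaces, which depend on arbitrary functions ([CR], [IR], [Ki]). Berndt [B] proved that the curvature-adapted hypersurfaces of $\HH P^n$ are the open parts of tubes around $\HH P^k$ or $\CC P^n$. In $\HH H^n$ his classification assumes constant principal curvatures, and he left open whether other examples exist. Murphy [M] obtained results in the Cayley planes and in the complex two-plane Grassmannians under additional hypotheses. Goertsches and Thorbergsson [GT] showed that the orbits of Hermann actions are curvature-adapted. Recent work treats isoparametric hypersurfaces and polar foliations ([CLY], [DMR], [LTY]; see [DDS] for background). As far as we know, condition (1) alone has not been settled in $\HH H^n$, $\OO P^2$, $\OO H^2$, or any irreducible space of higher rank.

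A related computation appears in Urbano's study [U] of $\mathbb S^2\times\mathbb S^2$. He records the position of the normal by a function $C$, and writes the differential of every parallel hypersurface in an eigenframe of $R_\xi$. The entries oscillate with frequencies that depend only on $C$, and comparing coefficients in their determinant gives algebraic restrictions. A similar expansion holds in any symmetric space, with an analogue of his $C$ taking values in a Weyl chamber. Condition (1) says that each vector of a principal frame carries a single frequency. The linear map exchanging the coefficients of opposite frequencies then turns out to be an isomorphism of nilpotent Lie algebras. Theorem~\ref{te:main} shows that it extends to an involution as in (2), except for two kinds of constant angle. This step is modelled on Yamaguchi's rigidity theorem for flag manifolds [Y], although we do not use that theorem.

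The examples are described in section 3. For compact type, Theorem~\ref{te:compact} and Corollary~\ref{co:cayley} give the following classification:
\begin{quote}\it
Near each point of an open dense subset, a curvature-adapted hypersurface of an irreducible symmetric space of compact type is
\begin{enumerate}
\item of Hermann type, or
\item associated with a Lagrangian submanifold of a compact Hermitian symmetric space, or
\item associated with a complex Legendrian submanifold of the twistor space of a Wolf space (with two of them if $N$ is a group).
\end{enumerate}
All these hypersurfaces are curvature-adapted. In $\OO P^2$ only open parts of geodesic spheres and of tubes around $\HH P^2$ occur.
\end{quote}

In section 6 we solve Berndt's problem and its octonionic analogue (Theorem~\ref{te:hyperbolic}):
\begin{quote}\it
A hypersurface of $\HH H^n$, $n\geq2$, or of $\OO H^2$ is curvature-adapted if and only if either it is an open part of a tube around a totally geodesic $\HH H^k$ or $\CC H^n$ (respectively a point, $\OO H^1$ or $\HH H^2$), or one of its two Gauss maps to the sphere at infinity is horizontal.
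\end{quote}
The second class contains an infinite-dimensional family of complete embedded hypersurfaces with non-constant principal curvatures.

For non-compact type and higher rank our results are partial. Theorem~\ref{te:main} applies under a non-degeneracy hypothesis, and Corollary~\ref{co:closed} determines the compact analytic examples.

\section{Preliminaries}

From now on $N=G/K$ is a simply connected irreducible symmetric space of compact or non-compact type, $G$ is the identity component of its isometry group and $o=eK$. Let $\g=\kk\oplus\p$ be the Cartan decomposition and $\theta$ its involution. The algebra $\g^\CC$ is either simple or the sum of two simple ideals exchanged by $\theta$. We write $\la,\ra$ for the multiple of the Killing form that gives the metric on $\p=T_oN$, extended bilinearly to $\g^\CC$.

Put $\epsilon=i$ for compact type and $\epsilon=1$ for non-compact type. For $C\in\p$, the eigenvalues of $\ad C$ are of the form $\epsilon\mu$ with $\mu$ real. The corresponding eigenvalues of $R_C=-(\ad C)^2|_\p$ are $-\epsilon^2\mu^2$.

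Fix a closed Weyl chamber in $\p$. For each $x\in M$ there is a unique $C(x)$ in the chamber such that $\Phi(x)=g\cdot o$ and $\xi(x)=g_*C(x)$ for some $g\in G$. We call $C$ the \emph{angle function} and $\Gamma=\Ad_gC:M\to\g$ the \emph{Gauss map}. The normal component of a Killing field $W\in\g$ is $\la W,\Gamma\ra$. Hence $M$ is of Hermann type if and only if $\tau\Gamma=-\Gamma$ for some involution $\tau$ of $\g$.

The number of distinct eigenvalues of $\ad C$ is lower semicontinuous, so it is locally constant on an open dense set $M^\circ$. In rank one $M^\circ=M$. Near a point of $M^\circ$, the same restricted roots vanish on $C$, and the same pairs of roots agree on $C$. Thus $C$ stays in one open face of the chamber, $C$ is smooth, $g$ can be chosen smoothly, and the eigenspaces $\g_\mu\subset\g^\CC$ of $\ad C$ do not depend on the point, although the eigenvalues $\epsilon\mu$ may. We call a connected open set with these properties a \emph{frame domain}. On it we put
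\[
\n_\pm=\bigoplus_{\mu>0}\g_{\pm\mu},\qquad \m=\n_+\oplus\n_-,\qquad \omega=g^{-1}dg,
\]
and we denote components by subscripts. The Maurer--Cartan equation is
\begin{equation}\label{MC}
d\omega(X,Y)+[\omega(X),\omega(Y)]=0 .
\end{equation}
The space $\m+[\m,\m]$ is a non-zero $\theta$-invariant ideal, so it equals $\g^\CC$. Hence $\g_0=[\m,\m]_0$, and $\g_0$ acts faithfully on $\m$.

We identify a tangent vector $X$ with $\omega_\p(X)\in\p$. The eigenspaces of $R_\xi$ in $TM$ are then $E_\mu=\p\cap(\g_\mu+\g_{-\mu})$ for $\mu>0$, and $E_0=\p\cap\g_0\cap C^\perp$. Let
\[
E=\bigoplus_{\mu>0}E_\mu,\qquad X^\pm=\omega_{\n_\pm}(X),\qquad \hat X=X^++X^- .
\]

\begin{lemma}\label{le:frame}
On a frame domain the following hold.
\begin{enumerate}
\item $dC(X)=-(AX)_0$, and $\omega_\mu(X)=X_\mu+(\epsilon\mu)^{-1}(AX)_\mu$ for $\mu\neq0$.
\item In the frame $g\exp(tC)$, the differential of the parallel map $\Phi_t=g\exp(tC)\cdot o$ is the $\p$-component of
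\[
\omega_0+t\,dC+\sum_{\mu\neq0}e^{-\epsilon\mu t}\omega_\mu .
\]
\item $M$ is curvature-adapted if and only if $\omega_{\pm\mu}(E_\nu)=0$ whenever $\mu>0$ and $\nu\neq\mu$. In that case
\begin{equation}\label{pairing}
\la X^+,Y^-\ra=\la X^-,Y^+\ra .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In the frame $g$ the Levi-Civita connection is $d+\ad\omega_\kk$. Therefore $AX=-dC(X)+[C,\omega_\kk(X)]$, which gives (1). Since $C$ commutes with $dC$, the form in (2) is the Maurer--Cartan form of $g\exp(tC)$.

The equivalence in (3) follows from (1) and the symmetry of $A$. For $X,Y\in E_\mu$ we have $\theta X_\mu=-X_{-\mu}$, so $\la X_\mu,Y_{-\mu}\ra=\frac12\la X,Y\ra$. Then
\[
\la X^+,Y^-\ra=\tfrac12\la(1-(\epsilon\mu)^{-2}A^2)X,Y\ra,
\]
which is symmetric in $X$ and $Y$.
\end{proof}

A curvature-adapted hypersurface is \emph{non-degenerate} at a point if $A^2+R_\xi$ is invertible on the image of $R_\xi$. This always holds for compact type. By Lemma~\ref{le:frame}, it means that the maps $X\mapsto X^\pm$ extend to isomorphisms $E_\mu^\CC\to\g_{\pm\mu}$ for all $\mu>0$.

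We need some facts about the parabolic subalgebra $\g_0\oplus\n_+$ (see [Ko]). Choose a Cartan subalgebra containing $C$ and simple roots $\alpha_i$ with $\alpha_i(C)/\epsilon\geq0$. Let $I=\{i:\alpha_i(C)\neq0\}$. For $i\in I$, let $V_{\pm i}$ be the sum of the root spaces whose roots have coefficient $\pm1$ at $\alpha_i$ and $0$ at the other $\alpha_j$, $j\in I$.
\begin{enumerate}
\item[(P1)] The $V_i$ are irreducible and pairwise inequivalent $\g_0$-modules. Their sum generates $\n_+$, and the remaining root spaces of $\n_+$ span $[\n_+,\n_+]$. The same holds for the dual modules $V_{-i}$ in $\n_-$.
\item[(P2)] The indices of one simple ideal are connected by the relation $[V_i,V_j]\neq0$. Indeed, the sum of the simple roots along a path in the Dynkin diagram is a root.
\item[(P3)] For a simple ideal $\s$, the centre of $\n_+\cap\s$ is an irreducible $\g_0$-module. Indeed, each of its highest weight vectors is a highest root vector of $\s$.
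\end{enumerate}

Two kinds of unit vectors $C\in\p$ will be exceptional. We call $C$ \emph{minuscule} if $R_C$ has exactly one non-zero eigenvalue. We call $C$ a \emph{twistor vector} if the simple ideals of $\g^\CC$ have rank at least two and, for some $\mu>0$, the component of $C/(\epsilon\mu)$ in each of them is the coroot of the highest root. In the second case $\g_{2\mu}$ meets each simple ideal in a line.

Lastly, recall that focal points along a normal geodesic are isolated. So, near any of its points, a Legendrian submanifold of the unit tangent bundle $UN$ becomes the unit normal field of a hypersurface after applying the geodesic flow for a suitable small time.

\section{Examples}

\subsection{Hypersurfaces of Hermann type}\label{ss:hermann}
Suppose that $\tau\Gamma=-\Gamma$, and put $\sigma=\Ad_g^{-1}\tau\Ad_g$ on a frame domain. Then $\sigma C=-C$, so $\sigma\g_\mu=\g_{-\mu}$. Since
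\begin{equation}\label{dGamma}
d\Gamma(X)=\Ad_g\big(dC(X)+[\hat X,C]\big),
\end{equation}
the equation $\tau\,d\Gamma=-d\Gamma$ gives $\sigma\hat X=\hat X$.

The fixed space $\mathfrak f$ of $\sigma$ in $\g\cap\m$ has dimension $\dim_\CC\n_+=\dim E$. Its projection to $\p$ sends $\hat X$ to the $E$-component of $X$, so it is an isomorphism onto $E$. This projection commutes with $(\ad C)^2$. Hence $\hat X=0$ for $X\in E_0$, and $\hat X\in\g_\mu+\g_{-\mu}$ for $X\in E_\mu$. By Lemma~\ref{le:frame} and the density of $M^\circ$,
\begin{quote}\it
every hypersurface of Hermann type is curvature-adapted.
\end{quote}
This is a variant of the result of [GT]. Let $H$ be the connected group with Lie algebra $\g^\tau$. For compact type, $H$ acts with flat sections, and we obtain an example $H\cdot\Sigma$ from any small hypersurface $\Sigma$ in the regular part of a section.

We note two more consequences. First, $\sigma|_\m$ is determined by $\sigma X^\pm=X^\mp$, so any open piece of $M$ determines $\tau$. Second, in rank one $E=TM$, so $M$ is open in an orbit of $H$.

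\subsection{Hypersurfaces with constant angle}\label{ss:angle}
Fix a unit vector $C$ in the chamber. The orbit $\mathcal O=\Ad(G)C$ carries the symplectic form $([W,z],[W',z])\mapsto\la z,[W,W']\ra$. The next lemma extends the description of Gauss maps of hypersurfaces of spheres in [P].

\begin{lemma}\label{le:lagrangian}
If $M$ has constant angle $C$, then $AE_0=0$ and $\Gamma$ is locally a submersion onto a Lagrangian submanifold $L\subset\mathcal O$. Every Lagrangian submanifold arises locally in this way. Moreover, $M$ is curvature-adapted if and only if
\begin{equation}\label{split}
(\ad z)^2\,T_zL\subset T_zL\quad\text{for all }z\in L .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{le:frame}, $A$ takes values in $E$, so $AE_0=0$. Thus $\hat X=0$ on $E_0$ and $\hat X=X+(\ad C)^{-1}AX$ on $E$. By \eqref{dGamma}, $\Gamma$ has rank $\dim E=\frac12\dim\mathcal O$, and \eqref{split} holds exactly when $A$ commutes with $(\ad C)^2$. Differentiating $\la\omega,C\ra=0$ with \eqref{MC} shows that $L$ is isotropic.

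Conversely, consider the map $g_*C\mapsto\Ad_gC$ from the orbit of $C$ in $UN$ to $\mathcal O$. It is invariant under the geodesic flow, and its fibres have dimension $\dim(\p\cap\g_0)$. So the preimage of a Lagrangian submanifold has dimension $\dim N$. On this preimage the contact form $\la g^{-1}dg,C\ra$ is nowhere zero, and it is closed by \eqref{MC}. The leaves of its kernel are Legendrian in $UN$, and they give the required hypersurfaces.
\end{proof}

We say that these hypersurfaces are \emph{associated with} $L$. If $C$ is minuscule, \eqref{split} is automatic, and for compact type $\mathcal O$ is then a Hermitian symmetric space. Therefore
\begin{quote}\it
if $C$ is minuscule, the hypersurfaces associated with any Lagrangian submanifold of $\mathcal O$ are curvature-adapted.
\end{quote}

\subsection{Hypersurfaces coming from twistor spaces}\label{ss:twistor}
Let $\mathfrak u$ be a compact simple Lie algebra of rank at least two, and let $\mathcal Z\subset\mathfrak u$ be the adjoint orbit of $i$ times the coroot of the highest root. This is the twistor space of a Wolf space [W].

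For $z\in\mathcal Z$, the operator $-(\ad z)^2$ has eigenvalues $0,1,4$. The eigenspace for $4$, together with $z$, spans a subalgebra $\mathfrak u(z)\cong\mathfrak{su}(2)$. The eigenspace $\mathcal H_z$ for $1$ has dimension $4k>0$. With the complex structure $\ad z$, it is the holomorphic contact distribution. A \emph{complex Legendrian submanifold} is a complex submanifold $\mathcal Y$ of real dimension $2k$ tangent to $\mathcal H$. To it we attach the immersed circle bundle
\[
L(\mathcal Y)=\bigcup_{y\in\mathcal Y}\{z\in\mathcal Z\cap\mathfrak u(y)\,:\,\la z,y\ra=0\}.
\]
This lift appears in [ET], and in [Ki] in connection with Hopf hypersurfaces.

\begin{lemma}\label{le:twistor}
The Lagrangian submanifolds of $\mathcal Z$ satisfying \eqref{split} are, locally, exactly the $L(\mathcal Y)$.
\end{lemma}

\begin{proof}
Fix $e_1\in\mathcal Z$ and a basis $e_1,e_2,e_3$ of $\mathfrak u(e_1)$ with $[e_1,e_2]=2e_3$ and cyclically. The operators $I_a=\ad e_a$ form a quaternionic structure on $\mathcal H_{e_1}$. For a map $g$ into the group, write $g^{-1}dg=\sum\alpha_ae_a+\beta$ modulo the centralizer of $\mathfrak u(e_1)$, where $\beta$ takes values in $\mathcal H_{e_1}$. For cyclic $(a,b,c)$, equation \eqref{MC} gives
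\begin{equation}\label{wolf}
d\alpha_a+2\alpha_b\wedge\alpha_c+\Omega_a=0,\qquad \Omega_a(X,Y)=\frac{\la I_a\beta X,\beta Y\ra}{|e_a|^2}.
\end{equation}
The maps $z=\Ad_ge_1$ and $y=\Ad_ge_2$ satisfy
\begin{align*}
dz&=\Ad_g(2\alpha_3e_2-2\alpha_2e_3-I_1\beta),\\
dy&=\Ad_g(2\alpha_1e_3-2\alpha_3e_1-I_2\beta).
\end{align*}

Let $L$ be Lagrangian and satisfy \eqref{split}. Then $T_zL$ is the sum of a line $\ell\subset\mathfrak u(z)$ and a Lagrangian subspace $\mathcal D\subset\mathcal H_z$. Choose $g$ along $L$ so that $z$ is the position vector and $\ell=\R\Ad_ge_3$. Then $\alpha_3=0$, $\ell=\ker\beta$, $\mathcal D=\ker\alpha_2$ and $\Omega_1=0$.

Equation \eqref{wolf} for $a=3$, evaluated on $\ell\times\mathcal D$, gives $\alpha_1=f\alpha_2$ for some function $f$. The same equation then gives $\Omega_3=0$. So $I_1$ and $I_3$ both map the image of $\beta$ onto its orthogonal complement, and $I_2$ preserves this image. On $\mathcal D$ we get $0=d\alpha_1=f\,d\alpha_2=-f\,\Omega_2$, whence $f=0$. Therefore $y$ has rank $2k$, its image is a complex Legendrian submanifold $\mathcal Y$, and $L$ is open in $L(\mathcal Y)$.

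Conversely, along $L(\mathcal Y)$ choose $g$ with $z=\Ad_ge_1$ and $y=\Ad_ge_2$. Then $\alpha_1=\alpha_3=0$, so $\Omega_1=0$. The form $\beta$ has rank $2k$ and vanishes along the circles, where $\alpha_2$ does not vanish. The formula for $dz$ now shows that $z$ is a Lagrangian immersion satisfying \eqref{split}.
\end{proof}

Let $N$ be of compact type and $C$ a twistor vector. Up to scale, $\mathcal O=\mathcal Z$ if $\g$ is simple, and $\mathcal O=\mathcal Z\times\mathcal Z$ if $N$ is a group. We conclude that
\begin{quote}\it
the hypersurfaces associated with $L(\mathcal Y)$, respectively with $L(\mathcal Y_1)\times L(\mathcal Y_2)$, are curvature-adapted.
\end{quote}

\subsection{Envelopes of horospheres}\label{ss:envelopes}
Let $N$ be $\HH H^n$, $n\geq2$, or $\OO H^2$, with sectional curvatures in $[-4,-1]$. Here we use $\g_\mu$ for the real eigenspaces. Then $\n_+=\g_1\oplus\g_2$, with $\dim\g_2=3$ or $7$, and $\g_0=\R C\oplus(\g_0\cap\kk)$. The form $(U,V)=-\la U,\theta V\ra$ is positive definite.

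The sphere at infinity is $N(\infty)=G/Q$, where $Q$ has Lie algebra $\g_0\oplus\n_+$. Its \emph{horizontal} distribution is the invariant one defined by $\g_{-1}$. The \emph{hyperbolic Gauss map} $\gamma=gQ$ sends $x\in M$ to the endpoint of the ray with initial velocity $\xi(x)$.

The map $\gamma$ is horizontal if and only if $\omega_{-2}=0$. By Lemma~\ref{le:frame}, this says that the image of $A-2$ is orthogonal to $E_2$. Hence
\begin{equation}\label{horizontal}
\gamma\text{ is horizontal}\iff A=2\ \text{ on }E_2 ,
\end{equation}
and in that case $M$ is curvature-adapted.

Let $b(\cdot,\eta)$ be the Busemann function of $\eta\in N(\infty)$ that vanishes at $o$. Take a submanifold $\Lambda\subset N(\infty)$ and a function $\phi$ on $\Lambda$. We call $M$ an \emph{envelope} of the horospheres $\{b(\cdot,\eta)=\phi(\eta)\}$, $\eta\in\Lambda$, if $\gamma$ maps into $\Lambda$ and $b(\Phi,\gamma)=\phi\circ\gamma$.

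Envelopes exist locally for all $(\Lambda,\phi)$, after adding a small constant to $\phi$. To see this, note that at $\eta=eQ$ and $p=u\exp(tC)\cdot o$, with $u\in\exp\n_+$, one has $b=-t$ and $d_\eta b=\la\Ad_uC-C,\cdot\ra$. So $(p,\eta)\mapsto(\eta,b,d_\eta b)$ is a contact diffeomorphism from $UN=N\times N(\infty)$ onto the space of $1$-jets of functions on $N(\infty)$. The jets along $\Lambda$ of the extensions of $\phi$ form a Legendrian submanifold, which gives the envelope. By \eqref{horizontal},
\begin{quote}\it
every envelope of horospheres whose centres run over a horizontal submanifold is curvature-adapted.
\end{quote}
Horizontal curves at infinity were used in [IR] to construct Hopf hypersurfaces of $\CC H^2$.

We now give complete examples. Fix $e\in\g_1$ with $(e,e)=1$, and let $\n'$ be its orthogonal complement in $\n_+$, which is an ideal. Given a smooth function $\kappa:\R\to(-1,1)$, let $h:\R\to G$ solve
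\[
h^{-1}h'=(1+\kappa)e+(\kappa-1)\theta e .
\]
On $M_\kappa=\R\times\exp\n'$ put $g(s,u)=h(s)u$ and $\Phi=g\cdot o$. Then
\[
\omega=\Ad_u^{-1}(h^{-1}h')\,ds+u^{-1}du .
\]

Write $u=\exp(v+z)$ with $v\in\g_1\cap\n'$ and $z\in\g_2$. Modulo $\g_2$ we have $\Ad_u^{-1}e\equiv e$ and
\[
\Ad_u^{-1}\theta e\equiv\theta e-[v,\theta e]-[z,\theta e]+\tfrac12[v,[v,\theta e]] .
\]
Since $\la[v,\theta e],C\ra=-(v,e)=0$, the element $[v,\theta e]$ lies in $\kk$. By the invariance of $\la,\ra$, the coefficient of $e$ in the last display is $-q(v)$, where $q(v)=\frac12([v,\theta e],[v,\theta e])$. The form $q$ is positive definite, because $e$, $\theta e$ and $C$ span a copy of $\mathfrak{sl}_2(\R)$ for which $v$ has positive weight. Thus, modulo $\n'+(\g_0\cap\kk)$,
\[
\omega\equiv\big\{(1+\kappa+(1-\kappa)q)\,e+(\kappa-1)\,\theta e\big\}\,ds .
\]

The coefficient of $e$ in $\omega_\p$ is therefore $(1+\frac12(1-\kappa)q)\,ds$. It follows that $\Phi$ is an immersion with unit normal $g_*C$, and that $|X|\geq\sqrt2\,|ds(X)|$, with equality along $\R\times\{1\}$. Since $\omega_{-2}=0$, the hypersurface is curvature-adapted. By Lemma~\ref{le:frame}, $\theta\omega_{-1}(X)=((A-1)X)_1$. So the principal curvatures are $2$, $1$ and the simple one
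\[
\lambda=1-\frac{2(1-\kappa(s))}{2+(1-\kappa(s))\,q(v)}\in[\kappa(s),1),
\]
which is not constant.

On a curve of finite length, $s$ and $\Phi$ are bounded. Then $u\cdot o=h(s)^{-1}\Phi$ is bounded, and so is $u$. Hence $M_\kappa$ is complete.

Along the normal geodesics, the principal directions remain orthogonal and are stretched by $e^{-2t}$, $e^{-t}$ and $\cosh t-\lambda\sinh t$. All these factors are at least $e^{-2|t|}$. So the normal exponential map $M_\kappa\times\R\to N$ is a local diffeomorphism inducing a complete metric. It is then a covering, and thus a diffeomorphism.

Finally, the slices $\{s\}\times\exp\n'$ are the leaves of $\ker(A-1)\oplus\ker(A-2)$. The distance between two of them is $\sqrt2\,|s-s'|$, and $\kappa(s)$ is the minimum of $\lambda$ on the slice. We have proved:
\begin{quote}\it
Each $M_\kappa$ is a complete, properly embedded, curvature-adapted hypersurface with non-constant principal curvatures. Its congruence class determines $\kappa$ up to a change $s\mapsto\pm s+c$.
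\end{quote}

\section{Characterization of the examples. Non-degenerate hypersurfaces}

The following result holds for both types of symmetric space.

\begin{theorem}\label{te:main}
Let $\Phi:M\to N$ be a curvature-adapted hypersurface and $U$ a frame domain on which it is non-degenerate. Then either
\begin{enumerate}
\item $U$ is of Hermann type, or
\item $C$ is constant on $U$, and it is a minuscule or a twistor vector.
\end{enumerate}
\end{theorem}

\begin{proof}
By non-degeneracy, there is a smooth map $\sigma:U\to\mathrm{GL}(\m)$ defined by
\[
\sigma X^+=X^-,\qquad \sigma X^-=X^+ .
\]
It exchanges the coefficients of $e^{-\epsilon\mu t}$ and $e^{\epsilon\mu t}$ in Lemma~\ref{le:frame},(2). It satisfies $\sigma^2=1$ and $\sigma\g_\mu=\g_{-\mu}$, and it is an isometry by \eqref{pairing}. The conjugation of $\g^\CC$ either exchanges $X^+$ and $X^-$ or fixes both, so it commutes with $\sigma$.

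\medskip
{\it Step 1: the derivative of $\sigma$.}
Let $D=d+\ad\omega_0$. This connection preserves each $\g_\mu$. By \eqref{MC}, $D\omega_\m(X,Y)=-[\hat X,\hat Y]_\m$. Differentiating $\sigma\omega_\m=\omega_\m$ we get
\begin{equation}\label{codazzi}
(D_X\sigma)\hat Y-(D_Y\sigma)\hat X=(\sigma-1)[\hat X,\hat Y]_\m .
\end{equation}

Take $X\in E_\mu$ and $Y\in E_\nu$ with $\mu,\nu>0$. The left side has components only in degrees $\pm\mu$ and $\pm\nu$. In degree $-(\mu+\nu)$ the equation therefore reads
\[
\sigma[X^+,Y^+]=[X^-,Y^-].
\]
So $\sigma:\n_+\to\n_-$ is an isomorphism of Lie algebras.

Among three vectors of $\n_+\cup\n_-$, two lie in the same summand. Hence $\sigma$ preserves the alternating form $\la[\cdot,\cdot],\cdot\ra$ on $\m$, and with it the product $[\cdot,\cdot]_\m$. In particular, the right side of \eqref{codazzi} vanishes.

Put $\delta_X=\sigma D_X\sigma$. This is a skew-symmetric derivation of $(\m,[\cdot,\cdot]_\m)$ that preserves each $\g_\mu$, and \eqref{codazzi} becomes
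\begin{equation}\label{sym}
\delta_XY^\pm=\delta_YX^\pm .
\end{equation}
Comparing degrees, we see that $\delta_X=0$ for $X\in E_0$. For $X\in E_\mu$, $\mu>0$, we see that $\delta_X$ vanishes on $\g_\nu$ unless $\nu=\pm\mu$.

\medskip
{\it Step 2: if $D\sigma=0$ on $U$, then (1) holds.}
As in [N], we recover the Lie algebra from torsion and curvature. Define on $\m$
\[
B(W_1,W_2,W_3,W_4)=\la[W_1,W_2]_0,[W_3,W_4]_0\ra,\qquad \Delta=B-\sigma^*B .
\]
By the Jacobi identity, the cyclic sum of $B$ over its first three arguments is minus that of $\la[W_1,W_2]_\m,[W_3,W_4]_\m\ra$. The latter tensor is $\sigma$-invariant, so $\Delta$ satisfies the first Bianchi identity. Moreover, $\Delta$ vanishes when its first two or its last two arguments lie in the same $\n_\pm$. Hence
\[
T(X,Y,Z,W)=\Delta(X^+,Y^-,Z^+,W^-)
\]
is symmetric in $X,Z$ and in $Y,W$.

The curvature of $D$ is $-\ad[\hat X,\hat Y]_0$, and it commutes with the parallel tensor $\sigma$. Since $\sigma$ fixes $\hat X$ and $\hat Y$, this gives $\Delta(\hat X,\hat Y,\cdot,\cdot)=0$. So $T$ is also symmetric in $X,Y$, and therefore totally symmetric. On the other hand, $\sigma^*\Delta=-\Delta$ gives $T(Y,X,W,Z)=-T(X,Y,Z,W)$. Thus $T=0$ and $\Delta=0$, which means that
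\[
\sigma\circ\ad[W_1,W_2]_0\circ\sigma=\ad[\sigma W_1,\sigma W_2]_0\quad\text{on }\m .
\]

As $\g_0=[\m,\m]_0$ acts faithfully on $\m$, the rule $\sigma[W_1,W_2]_0=[\sigma W_1,\sigma W_2]_0$ extends $\sigma$ to an involutive automorphism of $\g^\CC$ preserving $\g$. It satisfies $\sigma C=-C$, because $\sigma$ anticommutes with $\ad C$ on $\m$. It is still $D$-parallel, because $\m$ generates $\g^\CC$. It commutes with $\ad\hat X$, because $\sigma\hat X=\hat X$.

Consequently $d\sigma+[\ad\omega,\sigma]=0$. So the involution $\tau=\Ad_g\sigma\Ad_g^{-1}$ is constant, and $\tau\Gamma=-\Gamma$.

\medskip
{\it Step 3: if $D\sigma\neq0$ at some point, then (2) holds.}
We work at that point. Choose $\mu>0$ and $X_0\in E_\mu$ with $\delta=\delta_{X_0}\neq0$.

First, $\delta$ vanishes on $[\n_\pm,\n_\pm]$. Indeed, if a bracket of two homogeneous elements of $\n_\pm$ has degree $\pm\mu$, then neither factor has that degree. By skew-symmetry and (P1),
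\[
\delta\n_\pm\subset\bigoplus_{i\in I}V_{\pm i}.
\]

Call $j\in I$ \emph{inert} if $\delta$ vanishes on $V_j+V_{-j}$. We use the following criterion.
\begin{quote}
$(*)$ Let $\mathfrak w_\pm\subset\g^\CC$ be $\g_0$-submodules such that $[\mathfrak w_\pm,\delta\n_\pm]=0$ and $[\mathfrak w_\pm,V_{\pm j}]\neq0$. Then $j$ is inert.
\end{quote}
To prove it, note that the centralizer of $\mathfrak w_\pm$ in $\bigoplus V_{\pm i}$ is a submodule. By (P1), it is a sum of some $V_{\pm i}$ with $i\neq j$. Hence the image of $\delta$ is orthogonal to $V_j+V_{-j}$, and skew-symmetry gives the claim.

If $W,W'\in\n_\pm$ and $\delta W=0$, then $[W,\delta W']=\delta[W,W']=0$. So $(*)$ applies with $\mathfrak w_\pm=V_{\pm i}$ for any inert $i$, and also with $\mathfrak w_\pm=[\n_\pm,\n_\pm]$.

The first choice and (P2) show that if one index of a simple ideal is inert, then all its indices are. Since $\delta\neq0$, some simple ideal $\s$ has no inert index. Every $V_j\subset\s$ must then lie in $\g_\mu$. By the second choice, each such $V_j$ commutes with $[\n_+,\n_+]$. Thus $\n_+\cap\s$ is generated in degree $\mu$ and has step at most two, and the same holds for $\n_-\cap\s$ in degree $-\mu$. Applying $\theta$ if there is a second ideal, we obtain
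\[
\n_+=\g_\mu\oplus\g_{2\mu},\qquad \g_{2\mu}=[\g_\mu,\g_\mu].
\]

These eigenspaces are the same at all points of $U$, and they determine $C$ up to a positive factor. Since $|C|=1$, the function $C$ is constant. If $\g_{2\mu}=0$, then $C$ is minuscule.

Suppose that $\g_{2\mu}\neq0$, and consider the ideal $\mathfrak l=[\g_{2\mu},\g_{-2\mu}]$ of $\g_0$. For every $X\in E_\mu$, the derivation $\delta_X$ kills $\g_{\pm2\mu}$. So on $\g_\mu+\g_{-\mu}$ it commutes with $\ad\g_{\pm2\mu}$, and hence with $\ad\mathfrak l$.

By \eqref{sym}, the complex bilinear maps $S_\pm(X^\pm,Y^\pm)=\delta_XY^\pm$ on $\g_{\pm\mu}$ are symmetric. They commute with the action of $\mathfrak l$ in the second variable, and therefore in each variable separately. For $l,l'\in\mathfrak l$ this gives
\[
l\,l'\,S_\pm(W,W')=S_\pm(lW,l'W')=l'\,l\,S_\pm(W,W').
\]
So $[\mathfrak l,\mathfrak l]$ centralizes $\delta\n_\pm$. By $(*)$, it centralizes every $V_{\pm j}\subset\s$, and these spaces generate $\s$. Hence $\mathfrak l\cap\s$ is an abelian ideal of the reductive algebra $\g_0$, so it is central in $\g_0$.

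Let $\psi$ be the highest root of $\s$. Its root space lies in $\g_{2\mu}$, so its coroot $h_\psi$ lies in $\mathfrak l\cap\s$. Thus the roots of $\g_0$ vanish on $h_\psi$. By (P3), $h_\psi$ acts by the scalar $2$ on the centre of $\n_+\cap\s$. Since $\psi$ is the only root with value $2$ on $h_\psi$, this centre, which contains $\g_{2\mu}\cap\s$, is the root space of $\psi$.

Let $\beta$ be a root of $\g_\mu\cap\s$. Its root vector is not central in $\n_+\cap\s$, so $\psi-\beta$ is a root and $\beta(h_\psi)=1$. Therefore the component of $C$ in $\s$ is $\epsilon\mu h_\psi$. The equation $\theta C=-C$ gives the same conclusion in $\theta\s$, and $C$ is a twistor vector.
\end{proof}

\section{Hypersurfaces of symmetric spaces of compact type}

For compact type there is no degeneracy, and the examples of section 3 are all that occur.

\begin{theorem}\label{te:compact}
Let $N$ be an irreducible symmetric space of compact type. A hypersurface $\Phi:M\to N$ is curvature-adapted if and only if each point of $M^\circ$ has a neighbourhood satisfying one of the following:
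\begin{enumerate}
\item it is of Hermann type;
\item $C$ is a constant minuscule vector, and it is associated with a Lagrangian submanifold of the Hermitian symmetric space $\Ad(G)C$;
\item $C$ is a constant twistor vector, and it is associated with some $L(\mathcal Y)$ if $\g$ is simple, or with some $L(\mathcal Y_1)\times L(\mathcal Y_2)$ if $N$ is a group.
\end{enumerate}
\end{theorem}

\begin{remark}
The three families overlap. Locally, the data in (2) are given by an arbitrary smooth generating function, and those in (3) by arbitrary holomorphic ones. Every hypersurface of a sphere belongs to (2), and every Hopf hypersurface of $\CC P^n$ belongs to (3).
\end{remark}

\begin{proof}
Sufficiency follows from section 3 and the density of $M^\circ$.

For necessity, we apply the proof of Theorem~\ref{te:main} on a frame domain. If $D\sigma=0$, we get (1). Otherwise $C$ is constant, and Lemma~\ref{le:lagrangian} provides a Lagrangian submanifold $L$ satisfying \eqref{split}. If $C$ is minuscule, we get (2). If $C$ is a twistor vector and $\g$ is simple, Lemma~\ref{le:twistor} gives (3).

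There remains the case of a twistor vector with $\g=\mathfrak u\oplus\mathfrak u$. Each $\n_\pm$ is then the sum of two Heisenberg algebras. The non-zero linear forms $f$ on $\g_{\pm2\mu}$ for which $f\circ[\cdot,\cdot]$ is degenerate on $\g_{\pm\mu}$ lie on two lines. The kernels of these degenerate forms are the two summands of $\g_{\pm\mu}$. So $\sigma$ either respects the two ideals or exchanges them. By continuity, the same alternative holds throughout the domain. In both cases $\delta_X$ respects the ideals.

Suppose that $\sigma$ exchanges them. Consider the trilinear form on $E^\CC$ given by
\[
\la\delta_XY^+,Z^-\ra=\la(D_X\sigma)Y^+,Z^+\ra .
\]
It is totally symmetric, by \eqref{sym} and because $\sigma$ is self-adjoint. It vanishes when $Y^+$ and $Z^+$ lie in the same ideal. Among three vectors taken from two ideals, two lie in the same one, so the form is zero. This contradicts $D\sigma\neq0$.

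Hence $\sigma$ respects the ideals. Its fixed space in $\g\cap\m$ consists of the vectors $\hat X$, so by \eqref{dGamma} each tangent space of $L$ splits along $\mathcal Z\times\mathcal Z$. Thus $L$ is locally a product $L_1\times L_2$ of Lagrangian submanifolds. Both factors satisfy \eqref{split}, and Lemma~\ref{le:twistor} gives (3).
\end{proof}

\begin{corollary}\label{co:cayley}
\begin{enumerate}
\item In a quaternionic Grassmannian $\mathrm{Sp}(p+q)/(\mathrm{Sp}(p)\times\mathrm{Sp}(q))$ with $p<q$, every curvature-adapted hypersurface is of Hermann type on each component of $M^\circ$.
\item A hypersurface of $\OO P^2$ is curvature-adapted if and only if it is an open part of a geodesic sphere or of a tube around a totally geodesic $\HH P^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In these spaces the restricted root system is of type $BC$, so there are no minuscule vectors. The algebra $\g^\CC$ is simple and the highest restricted root has multiplicity $3$ or $7$, so there are no twistor vectors. Thus case (1) of Theorem~\ref{te:compact} holds near each point of $M^\circ$. By the uniqueness in section~\ref{ss:hermann}, the involution is constant on each component.

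In $\OO P^2$ we have $M^\circ=M$, and $M$ is open in an orbit of a symmetric subgroup of $F_4$. Up to conjugacy these subgroups are $\mathrm{Spin}(9)$, which fixes a point, and $\mathrm{Sp}(3)\cdot\mathrm{Sp}(1)$, which has $\HH P^2$ as an orbit. Both act with cohomogeneity one, and their principal orbits are the stated tubes.
\end{proof}

\section{Hypersurfaces of symmetric spaces of non-compact type}

\subsection{The quaternionic and Cayley hyperbolic spaces}
We keep the notation of section~\ref{ss:envelopes}. For $Z\in\g_2$, define $J_Z$ on $\g_1$ by $(J_Zv,v')=(Z,[v,v'])$. We use two properties proved in [CDKR]: $J_Z$ is invertible for $Z\neq0$, and
\begin{equation}\label{J2}
J_ZJ_{Z'}v\in\{J_{Z''}v\,:\,Z''\in\g_2\}\quad\text{whenever }Z\perp Z' .
\end{equation}

\begin{lemma}\label{le:degenerate}
At each point of a curvature-adapted hypersurface of $\HH H^n$, $n\geq2$, or of $\OO H^2$, either the hypersurface is non-degenerate, or $A=2$ on $E_2$, or $A=-2$ on $E_2$.
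\end{lemma}

\begin{proof}
Identify $E_\mu$ with $\g_\mu$ by the homothety $X\mapsto X_\mu$. By Lemma~\ref{le:frame}, $X^+=(A/\mu+1)X$ and $\theta X^-=(A/\mu-1)X$. Put $B_\pm=A\pm1$ on $E_1$.

Let $X,Y$ be vector fields in $E_1$, and let $W$ be the $E_2$-component of their commutator as vector fields. The components of degree $\pm2$ in \eqref{MC} give $W^\pm=[X^\pm,Y^\pm]$. That is,
\[
(A/2\pm1)W=[B_\pm X,B_\pm Y].
\]
Eliminating $W$ and pairing with a vector $Z\in E_2$ such that $AZ=\alpha Z$, we obtain
\begin{equation}\label{berndt}
(\alpha-2)\,B_+J_ZB_+=(\alpha+2)\,B_-J_ZB_- .
\end{equation}
In $\HH H^n$ this is a form of an identity in [B].

Suppose that $A|_{E_2}$ is neither $2$ nor $-2$. Let $F_\pm\subset E_1$ be the eigenspace of $A$ for $\pm1$. By \eqref{berndt}, $J_ZF_+\subset F_-$ if $\alpha\neq2$, and $J_ZF_-\subset F_+$ if $\alpha\neq-2$. Both situations occur, so $\dim F_+=\dim F_-$.

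Each eigenvector $Z$ is in at least one of the two situations. Since $J_Z^2$ is a non-zero multiple of the identity [CDKR], $J_Z$ exchanges $F_+$ and $F_-$. By linearity, $J_ZF_\pm\subset F_\mp$ for every $Z\in\g_2$.

Take $v\in F_+$ and non-zero orthogonal $Z,Z'\in\g_2$. Then $J_ZJ_{Z'}v$ lies in $F_+$, and by \eqref{J2} it also lies in $F_-$. Hence $v=0$. So $F_\pm=0$ and $B_\pm$ are invertible. Now \eqref{berndt} excludes $\alpha=\pm2$, and the point is non-degenerate.
\end{proof}

\begin{theorem}\label{te:hyperbolic}
Let $N$ be $\HH H^n$, $n\geq2$, or $\OO H^2$. A connected hypersurface $\Phi:M\to N$ is curvature-adapted if and only if one of the following holds:
\begin{enumerate}
\item $\Phi(M)$ is an open part of a tube around
\begin{enumerate}
\item a totally geodesic $\HH H^k$, $0\leq k<n$, or $\CC H^n$, when $N=\HH H^n$;
\item a point, or a totally geodesic $\OO H^1$ or $\HH H^2$, when $N=\OO H^2$.
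\end{enumerate}
\item For one of the two unit normal fields, the hyperbolic Gauss map is horizontal.
\end{enumerate}
In case (2), near each point of an open dense subset, $M$ is an envelope of horospheres centred on a horizontal submanifold of $N(\infty)$.
\end{theorem}

\begin{remark}
A horosphere is the envelope for which $\Lambda$ is a point. The hypersurfaces $M_\kappa$ show that the hypothesis of constant principal curvatures in [B] cannot be removed, even for complete embedded hypersurfaces.
\end{remark}

\begin{proof}
By [Be], the symmetric subalgebras of $\mathfrak{sp}(n,1)$ are, up to conjugacy,
\[
\mathfrak{sp}(k,1)\oplus\mathfrak{sp}(n-k)\quad(0\leq k<n),\qquad \mathfrak u(n,1),
\]
and those of $\mathfrak f_{4(-20)}$ are
\[
\mathfrak{so}(9),\qquad \mathfrak{so}(8,1),\qquad \mathfrak{sp}(2,1)\oplus\mathfrak{sp}(1).
\]
The corresponding groups act with cohomogeneity one, and their principal orbits are the tubes in (1). So (1) lists exactly the hypersurfaces of Hermann type. Sufficiency follows from sections~\ref{ss:hermann} and~\ref{ss:envelopes}.

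Now let $M$ be curvature-adapted. Suppose first that the open set of non-degenerate points is not empty, and let $U$ be one of its components. The vector $C$ is neither minuscule nor a twistor vector, because $\g^\CC$ is simple, $\g_1\neq0$ and $\dim\g_2>1$. By Theorem~\ref{te:main} and section~\ref{ss:hermann}, $U$ is open in an orbit of a symmetric subgroup. Then $\det(A^2+R_\xi)$ is a non-zero constant on $U$, and hence on its closure. So $U$ is closed, $U=M$, and (1) holds.

Otherwise, Lemma~\ref{le:degenerate} shows that $M$ is the union of the disjoint closed sets where $A|_{E_2}=2$ and where $A|_{E_2}=-2$. By connectedness one of them is empty. After changing the sign of $\xi$ if necessary, \eqref{horizontal} gives (2).

Finally, the rank of $\gamma$ is locally constant on an open dense set. Near a point of that set, $\gamma$ is a submersion with connected fibres onto a horizontal submanifold $\Lambda$. Along the fibre over $\eta$, the gradient of $b(\cdot,\eta)$ is $-\xi$. So $b(\Phi,\eta)$ has a constant value $\phi(\eta)$ on that fibre, and $M$ is locally an envelope for $(\Lambda,\phi)$.
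\end{proof}

\subsection{Compact hypersurfaces}
We do not classify the degenerate hypersurfaces in higher rank. A compact hypersurface, however, always has non-degenerate points.

\begin{corollary}\label{co:closed}
Let $\Phi:M\to N$ be a compact connected curvature-adapted hypersurface.
\begin{enumerate}
\item If $N$ is $\HH H^n$, $n\geq2$, or $\OO H^2$, then $\Phi(M)$ is a geodesic sphere.
\item If $N$ is irreducible, of non-compact type and of rank at least two, and $\Phi$ is real analytic, then $\Phi(M)$ is invariant under the isotropy group in $G$ of a point.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $S=\sqrt{-R_\xi}$. Take a point of $M$ at maximal distance $r$ from $o$, and let $\xi$ point towards $o$ there. Comparison with the geodesic sphere gives $A\geq S\coth(rS)>S$, where the middle operator is $1/r$ on $\ker S$. The inequality $A>S$ persists nearby, so the nearby points are non-degenerate.

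In case (1), the proof of Theorem~\ref{te:hyperbolic} then shows that $M$ is of Hermann type. In case (2), take a nearby frame domain. There $E_0\neq0$ and $A>0$, so $C$ is not constant, by Lemma~\ref{le:lagrangian}. Theorem~\ref{te:main} gives an involution with $\tau\Gamma=-\Gamma$ on this domain, and by analyticity on all of $M$.

In both cases, the connected group $H$ with Lie algebra $\g^\tau$ preserves the compact set $\Phi(M)$, so all its orbits are bounded. Every involution of $\g$ commutes with some Cartan involution [Be]. Changing the base point, we may assume that $\tau$ commutes with $\theta$. Boundedness of $H\cdot o$ gives $\g^\tau\cap\p=0$. Then $\tau=-1$ on $\p$, so $\tau=\theta$ and $H=K$.
\end{proof}

\end{document}
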